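\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}\newcommand{\ZZ}{\mathbb{Z}}\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}\newcommand{\m}{\mathfrak{m}}\newcommand{\n}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}\newcommand{\fa}{\mathfrak{a}}\newcommand{\fz}{\mathfrak{z}}
\newcommand{\WW}{\mathcal{W}}\newcommand{\cA}{\mathcal{A}}\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Existence and non-existence of integrable hierarchies for classical affine and classical affine fractional $\WW$-algebras}
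\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the flows which the Lenard scheme produces on a classical affine or classical affine fractional $\WW$-algebra. There is a hierarchy with polynomial densities if and only if the cyclic element is not nilpotent. For every cyclic element there is a hierarchy with algebraic densities.

We also treat the seven classical affine $\WW$-algebras whose integrability was left open by De Sole, Jibladze, Kac and Valeri. Each of them has a bi-Hamiltonian hierarchy with algebraic densities. None of them has a nontrivial polynomial Lenard sequence for any compatible $\lambda$-bracket that is homogeneous in conformal weight.
\end{abstract}

\tableofcontents

\section{Introduction}

Drinfel'd and Sokolov \cite{DS} obtained a bi-Hamiltonian hierarchy from a principal nilpotent element of a simple Lie algebra. Their Lax operator makes sense for every nilpotent element and in every degree of the spectral parameter.

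Let $\g$ be a simple Lie algebra with an $\mathfrak{sl}_2$-triple $(e,h,f)$, let $\g_j$ be the $j$-eigenspace of $\ad\frac h2$, and let $d$ be the largest $j$ with $\g_j\neq0$. For $p\in\g_d$ and $m\geq0$, consider
\begin{equation}\label{Lax}
L=\partial+q_0+q_1t+\dots+q_mt^m+p\,t^{m+1},\qquad q_0,\dots,q_{m-1}\in\g,\quad q_m\in f+\g_{\geq-\frac12}.
\end{equation}
The differential polynomials invariant under gauge transformations by $\n=\g_{>0}$ form an algebra $\WW$. For $m=0$ it is the classical affine $\WW$-algebra $\WW(\g,f)$. For $m\geq1$ it is the fractional $\WW$-algebra of Burroughs, De Groot, Hollowood and Miramontes \cite{BDHM,DHM}. Suh \cite{S} described $\WW$ as a Poisson vertex algebra (PVA) with two compatible $\lambda$-brackets. The integrability theorem \cite[Theorem 6.6]{S} has two hypotheses: the cyclic element $f+p$ is semisimple, and a certain variational derivative is not constant.

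More is known for $m=0$. De Sole, Kac and Valeri treated semisimple $f+p$ in \cite{DKV1} and $\mathfrak{gl}_N$ in \cite{DKV2}. De Sole, Jibladze, Kac and Valeri \cite{DJKV1,DJKV2} used the Jordan decomposition, and elements of $\g_{d-\frac12}$ in place of $p$. They found a polynomial hierarchy for every nonzero $f$ outside the classes
\begin{equation}\label{seven}
\tilde A_1\subset G_2,\qquad \tilde A_2+A_1\subset F_4,\qquad 4A_1,\ \ 2A_2+2A_1,\ \ 2A_3,\ \ A_4+A_3,\ \ A_7\subset E_8,
\end{equation}
and left these seven open.

In this paper, we first remove both hypotheses of \cite{S} and prove a converse. For every $m\geq0$, the Lenard scheme gives a polynomial hierarchy if and only if $f+p$ is not nilpotent, and we describe all the flows it can give (Theorem \ref{thmA}). Next, we show that no condition on $f+p$ is needed once the densities may be algebraic functions (Theorem \ref{thmB}). In this sense every classical affine or fractional $\WW$-algebra is integrable, the cases (\ref{seven}) included.

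Our third result is that the list (\ref{seven}) cannot be shortened. We allow the second Poisson structure of the pair to be any compatible $\lambda$-bracket homogeneous in conformal weight, without assuming that it comes from a Lax operator. Then $\WW(\g,f)$ has a polynomial hierarchy if and only if $f$ is not in (\ref{seven}) (Theorem \ref{thmC}). We do not know whether homogeneity can be dropped.

\medskip
\centerline{\textbf{Outline of this paper}}
\smallskip

Section \ref{sec2} fixes the definitions and computes Hamiltonian flows in the Slodowy gauge. Section \ref{sec3} relates Lenard sequences to series commuting with $L$. Section \ref{sec41} treats polynomial densities and Section \ref{sec42} algebraic densities. In Section \ref{sec51}, we attach an element of $\g$ to an arbitrary homogeneous compatible bracket. Section \ref{sec52} derives restrictions on this element, and Section \ref{sec53} shows that they force it to be nilpotent in the cases (\ref{seven}).

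\section{Classical affine fractional $\WW$-algebras and Lenard sequences}\label{sec2}

\subsection{Lenard sequences}
We follow \cite{BDK} for PVAs. Let $\WW=\CC_{\rm diff}[u_1,\dots,u_r]$ and let $\cK$ be the algebraic closure of its field of fractions. The derivations $\partial$ and $\partial/\partial u_j^{(n)}$ extend uniquely to $\cK$.

An \emph{algebraic extension} of $\WW$ is a subalgebra $\cA=\WW[s^{-1},y]\subset\cK$ stable under these derivations, where $0\neq s\in\WW$ and $y$ is integral over $\WW$. Every finite subset of $\cK$ lies in one: take a primitive element $y$, and let $s$ be divisible by its discriminant and by the denominators. A PVA structure $H$ on $\WW$ extends to $\cA$ by the master formula. The \emph{$H$-flow} of $F\in\cA$ is the derivation $\{F_\lambda\,\cdot\}_H|_{\lambda=0}$, which sends $u$ to $H(\partial)\frac{\delta F}{\delta u}$.

\begin{defn}\label{deflen}
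Let $H$ and $K$ be compatible PVA structures. A \emph{Lenard sequence} in $\cA$ is a sequence $F_0,F_1,\ldots\in\cA$ with
\[
K(\partial)\frac{\delta F_0}{\delta u}=0,\qquad H(\partial)\frac{\delta F_n}{\delta u}=K(\partial)\frac{\delta F_{n+1}}{\delta u}\quad(n\geq0).
\]
Its \emph{$n$-th flow} is the $H$-flow of $F_n$. It is \emph{trivial} if all its flows vanish, and it is a \emph{hierarchy} if they span an infinite dimensional space. It is \emph{polynomial} if $\cA=\WW$.
\end{defn}

This is the Lenard scheme of \cite{S,DKV1}. The functionals $\int F_n$ are in involution for both brackets \cite{BDK}, so a hierarchy consists of integrable bi-Hamiltonian equations.

We write $Y^{[n]}$ for the part of $Y$ of polynomial degree $n$ in the variables $u_j^{(i)}$.

\begin{lem}\label{inj}
Let $M$ be a square matrix over $\CC[\partial,t]$ with $\det M\neq0$. For $n\geq1$, it is injective on column vectors with entries in $\WW^{[n]}((t^{-1}))$.
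\end{lem}
\begin{proof}
Multiplying by the adjugate matrix, we may replace $M$ by $\det M$. Its leading coefficient in $t$ is a nonzero polynomial in $\partial$. This is injective on $\WW^{[n]}$, because $\partial$ is injective there and raises the number of derivatives by one.
\end{proof}

\subsection{The two $\lambda$-brackets}
Fix a nondegenerate invariant form $(\cdot|\cdot)$ on $\g$. Compared with \cite{S}, we put $t=z^{-1}$, change the signs of $f$ and $p$, and absorb the level $k\neq0$ into $\partial$. Set $q_{m+1}=p$, $q_i=0$ for $i>m+1$, and $a_i=(a|q_i)$ for $a\in\g$. By \cite[Section 4.2]{S} for $m\geq 1$, and \cite{DKV1} for $m=0$, the formulas
\begin{equation}\label{br}
\{a_i\,{}_\lambda\, b_j\}_1=-[a,b]_{i+j+1},\qquad
\{a_i\,{}_\lambda\, b_j\}_2=\begin{cases}[a,b]_0+\lambda(a|b)&\text{if } i=j=0,\\-[a,b]_{i+j}&\text{if } i,j\geq1,\\0&\text{otherwise}\end{cases}
\end{equation}
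induce compatible PVA structures on $\WW$. We denote the second by $H$. Until Section \ref{sec5}, the first is $K$.

Each operator (\ref{Lax}) is gauge equivalent to a unique one with $q_m\in f+\g^e$, and $\WW$ is the algebra of differential polynomials in the entries of the latter \cite[Propositions 5.1, 5.2]{S}. So from now on
\[
L=\partial+q(t),\qquad q(t)=t^m\Lambda+\sum_{j=1}^ru_je_j,\qquad \Lambda=f+tp,
\]
where $e_1,\dots,e_r$ is a basis of $\g\oplus\dots\oplus\g t^{m-1}\oplus\g^et^m$. We will use that $\g=\g^e\oplus[f,\g]=\sum_n(\ad f)^n\g^e$, and that $\g=\g^e+[y,\g]$ for $y\in f+\g^e$, over any extension field of $\CC$.

\subsection{Hamiltonian flows}
A vector $(\dot q_0,\dots,\dot q_m)\in(\g\otimes\cA)^{m+1}$ with $\dot q_m\in\g_{\geq-\frac12}\otimes\cA$ is identified with $\sum\dot q_jt^j$. It is uniquely the sum of a vector with $\dot q_m\in\g^e\otimes\cA$ and a gauge vector $[L,\nu]$ with $\nu\in\n\otimes\cA$. Thus it induces a derivation of $\cA$, which is zero exactly for gauge vectors. Note that $[p,\n]=0$.

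\begin{defn}
A \emph{gradient} of $F\in\cA$ is $X=(X_0,\dots,X_m)\in(\g\otimes\cA)^{m+1}$ such that
\begin{enumerate}[(G1)]
\item $\delta F\equiv\sum_i(X_i|\delta q_i)$ modulo $\partial\cA$, for every derivation $\delta$ of $\cA$ commuting with $\partial$;
\item $\partial X_0+\sum_{i=0}^m[q_i,X_i]\in\g_{\geq0}\otimes\cA$.
\end{enumerate}
\end{defn}

\begin{prop}\label{flows}
Every $F\in\cA$ has a gradient $X$. Put $V_j=\sum_{i=0}^m[q_{i+j},X_i]$. The $K$-flow and the $H$-flow of $F$ are induced by the vectors $\Phi_1(X)$ and $\Phi_2(X)$ with components
\[
\Phi_1(X)_j=-V_{j+1}\ \ (j\geq0),\qquad \Phi_2(X)_0=[\partial+q_0,X_0],\qquad \Phi_2(X)_j=[q_j,X_0]-V_j\ \ (j\geq1).
\]
\end{prop}
\begin{proof}
Condition (G1) says that $X$ pairs with $e_j$ to $\delta F/\delta u_j$. It determines $X_i$ for $i<m$, and $X_m$ modulo $[e,\g]$. The map $\ad f:[e,\g]\cap\g_j\to\g_{j-1}$ is bijective for $j\leq\frac12$. Hence (G2) can be solved degree by degree, and it determines $X_m$ modulo $\g_{\geq1}$. This ambiguity changes $\Phi_1$ and $\Phi_2$ at most by gauge vectors.

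Let $F\in\WW$, and regard it as a gauge invariant function of (\ref{Lax}). Its variational derivatives in $q_0,\dots,q_m$ satisfy (G1), and (G2) says that they annihilate gauge vectors. The formulas now follow from (\ref{br}) and the master formula. They are identities between differential operators applied to $\delta F/\delta u$, so they hold in $\cA$ as well.
\end{proof}

\section{Lenard sequences and resolvents of the Lax operator}\label{sec3}

\begin{defn}
A \emph{resolvent} over $\cA$ is a series $Y=\sum_nY_nt^{-n}\in\g\otimes\cA((t^{-1}))$ with $[L,Y]=0$. It is \emph{exact} if there is $F\in\cA((t^{-1}))$ such that $\delta F\equiv(Y|\delta q(t))$ modulo $\partial\cA((t^{-1}))$ for all $\delta$ as in (G1).
\end{defn}

We denote by $Y_+$ the polynomial part of $Y$ in $t$.

\begin{lem}\label{nopoly}
If $Z\in\g\otimes\cK[t]$ and $[L,Z]=0$, then $Z=0$.
\end{lem}
\begin{proof}
Suppose that $Z$ depends on some $u_j^{(n)}$, and take $n$ maximal. Applying $\partial/\partial u_j^{(n+1)}$ to $\partial Z+[q(t),Z]=0$ gives $\partial Z/\partial u_j^{(n)}=0$, a contradiction. So $Z\in\g[t]$ and $[q(t),Z]=0$ identically in $u$. Then $Z$ commutes with $\g^e$ and with $f+tp$. Since $p\in\g^e$, it commutes with $f$ and $\g^e$, which generate $\g$.
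\end{proof}

\begin{prop}\label{corr}
\begin{enumerate}[(i)]
\item For each Lenard sequence in $\cA$, there is a resolvent $Y$ over $\cA$ such that the $n$-th flow is induced by $[L,(t^nY)_+]$ for all $n\geq0$.
\item Let $Y\neq0$ be an exact resolvent over $\cA$, multiplied by a power of $t$ so that its first nonzero coefficient is $Y_m$. Then the vectors $[L,(t^nY)_+]$ induce the flows of a hierarchy in $\cA$.
\end{enumerate}
\end{prop}
\begin{proof}
For any resolvent, $[L,(t^nY)_+]=-[L,t^nY-(t^nY)_+]$. Hence
\begin{equation}\label{comp}
[L,(t^nY)_+]=-\sum_{j=0}^mt^j\sum_{i\geq1}[q_{i+j},Y_{n+i}].
\end{equation}

(i) Let $X^{(n)}$ be a gradient of $F_n$, and put $X^{(-1)}=0$. For $n\geq-1$ we have $\Phi_1(X^{(n+1)})-\Phi_2(X^{(n)})=[L,\nu_n]$ with $\nu_n\in\n\otimes\cA$. Put $X_i=\sum_n X_i^{(n)}t^{-n}$ and $Y=X_0+\sum_n\nu_nt^{-n}$, and form $V_j$ from these series. Component by component, the relations read
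\[
[\partial+q_0,Y]=-tV_1,\qquad [q_j,Y]=V_j-tV_{j+1}\quad(1\leq j\leq m).
\]
Also $[q_{m+1},Y]=[p,X_0]=V_{m+1}$. Multiplying the $j$-th equation by $t^j$ and adding, we get $[L,Y]=0$. The same equations give $tV_{j+1}=\sum_{i\geq1}t^i[q_{i+j},Y]$. Its coefficient of $t^{-n}$ shows that $\Phi_1(X^{(n+1)})$ equals (\ref{comp}).

(ii) Write $F=\sum F_nt^{-n}$ and $X^{(n)}=(Y_n,\dots,Y_{n+m})$. Exactness is (G1) for $F_n$ and $X^{(n)}$. The equation $[L,Y]=0$ reads
\[
\partial Y_n+\sum_{i=0}^m[q_i,Y_{n+i}]=-[p,Y_{n+m+1}].
\]
It implies (G2), because $[p,\g]\subset\g_{\geq0}$. It also shows that $\Phi_2(X^{(n)})$ and $\Phi_1(X^{(n+1)})$ both equal (\ref{comp}). Since $X^{(-1)}=0$, the $F_n$ with $n\geq0$ form a Lenard sequence.

Suppose that the flows with $n>m$ satisfy a nontrivial linear relation with coefficients $c_n$. Put $Z=(\sum c_nt^nY)_+$. Then $Z$ has positive degree in $t$, and $[L,Z-\nu]=0$ for some $\nu\in\n\otimes\cA$. This contradicts Lemma \ref{nopoly}.
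\end{proof}

The next lemma supplies exact resolvents. We write operators on $\g$ as matrices in a fixed basis, and put $D=\partial+\ad q(t)$.

\begin{lem}\label{exact}
Let $\tau=t^{-1/N}$ with $N\geq1$, let $R$ be an invertible matrix over $\cA((\tau))$, and write $R^{-1}DR=\partial+C$. Let $\Theta$ be a matrix over $\CC((\tau))$ commuting with $C$, and suppose that $R\Theta R^{-1}=\ad Y$. Then $[L,Y]=0$ and
\[
\delta\tr(\Theta C)\equiv\tr(\ad Y\ad\delta q(t))\quad\text{modulo }\partial\cA((\tau)).
\]
\end{lem}
\begin{proof}
The first claim is the conjugate of $[\partial+C,\Theta]=0$. With $T=R^{-1}\delta R$ we have $\delta C=R^{-1}(\ad\delta q(t))R+\partial T+[C,T]$. Multiply by $\Theta$ and take the trace.
\end{proof}

\section{Integrable systems related to classical affine fractional $\WW$-algebras}

\subsection{Polynomial densities}\label{sec41}
Let $\Lambda_s$ be the semisimple part of $\Lambda$ in $\hat\g=\g((t^{-1}))$. Let $\fl$ be its centralizer, $\fz$ the center of $\fl$, and $\pi_\fl$ the projection onto $\fl$ along $\fl^\perp$. The operator $\ad\Lambda$ is nilpotent on $\fl$ and invertible on $\fl^\perp$. Over $\CC(t^{1/(2d+2)})$, the element $\Lambda$ is conjugate to a multiple of $f+p$. Hence $\fz\neq0$ if and only if $f+p$ is not nilpotent.

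\begin{prop}\label{class}
The map $Y\mapsto Y^{[0]}$ is a bijection from the resolvents over $\WW$ onto $\fz$. All these resolvents are exact.
\end{prop}
\begin{proof}
We first construct a resolvent for each $b\in\fz$. This is the method of \cite{DS}, with the Jordan decomposition used as in \cite{DJKV1}. Give $\g_jt^i$ the degree $i(d+1)-j$. Then $\Lambda$ is homogeneous of degree $1$. So is $\Lambda_s$, by uniqueness of the Jordan decomposition, and therefore $\fl$ and $\fl^\perp$ are graded.

The term $t^m\Lambda$ has larger degree than all other terms of $L$, where $\partial$ has degree $0$. By descending induction on the degree we find $U$ of negative degree with values in $\fl^\perp$, and $P$ with values in $\fl$, such that
\[
e^{\ad U}L=\partial+t^m\Lambda+P.
\]
Indeed, each step is an equation $P_i+[t^m\Lambda,U_{i'}]=(\text{known terms})$, which is solved using $\hat\g=\fl\oplus\fl^\perp$. Both $U$ and $P$ have coefficients in $\WW$ and vanish at $u=0$. Apply Lemma \ref{exact} with $R=e^{-\ad U}$ and $\Theta=\ad b$. It shows that $Y_b=e^{-\ad U}b$ is an exact resolvent with $Y_b^{[0]}=b$.

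Now let $Y\neq0$ be any resolvent over $\WW$. Its nonzero part of lowest polynomial degree is killed by $\partial+t^m\ad\Lambda$. By Lemma \ref{inj}, this part is $b=Y^{[0]}$. So the map is injective, and $[\Lambda,b]=0$, whence $b\in\fl$.

Write $Y^{[1]}=\sum_j y_j(\partial)u_j$ with $y_j(\lambda)\in\g[\lambda]((t^{-1}))$. The equation in degree one is $(\lambda+t^m\ad\Lambda)y_j(\lambda)=[b,e_j]$. Fix $j$, put $T=t^m\ad\Lambda|_\fl$, and expand $\pi_\fl y_j=\sum_{n\geq0}c_n\lambda^n$ with $c_n\in\fl$. Then $[b,\pi_\fl e_j]=Tc_0$ and $c_{n}=-Tc_{n+1}$. As $T$ is nilpotent, $[b,\pi_\fl e_j]=0$.

Thus $b$ commutes with $\Lambda$ and with $E=\pi_\fl(\g^e((t^{-1})))$. Since $\Lambda\in f+\g^e((t^{-1}))$, we have $\fl=E+T\fl$, and so $\fl=\sum_nT^nE$. Hence $b\in\fz$.
\end{proof}

Propositions \ref{corr} and \ref{class} give the first main theorem.

\begin{thm}\label{thmA}
Let $m\geq0$ and $p\in\g_d$.
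\begin{enumerate}[(i)]
\item The flows of any polynomial Lenard sequence are induced by $[L,(t^nY_b)_+]$ for some $b\in\fz$.
\item For every nonzero $b\in\fz$, multiplied by a suitable power of $t$, these are the flows of a polynomial hierarchy.
\end{enumerate}
In particular, $\WW$ has a polynomial hierarchy if $f+p$ is not nilpotent. If $f+p$ is nilpotent, every polynomial Lenard sequence is trivial.
\end{thm}

\begin{ex}
Let $\g=\mathfrak{sl}_5$ and let $f$ have Jordan type $(3,2)$. For $p\neq0$, the element $f+p$ has three distinct nonzero eigenvalues and a nilpotent Jordan block of size $2$. So it is never semisimple, and \cite[Theorem 6.6]{S} does not apply. Theorem \ref{thmA} gives hierarchies for all $m$, with $\dim_{\CC((t^{-1}))}\fz=3$.
\end{ex}

By \cite[Theorem 1.1]{EKV}, all the elements $f+p$ are nilpotent if and only if $d\notin\ZZ$. In that case we must leave the polynomial algebra.

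\subsection{Algebraic densities}\label{sec42}

\begin{lem}\label{dep}
If $m\geq1$ or $p\neq0$, then $I(q(t))$ depends on $t$ for some $I\in\CC[\g]^\g$.
\end{lem}
\begin{proof}
For $m\geq1$, the coefficient of $t$ in $(q(t)|q(t))$ is $2(q_0|q_1)\neq0$. Let $m=0$, and suppose that the claim fails. Then $dI_y(p)=0$ for all invariants $I$ and all $y\in\mathcal S=f+\g^e$.

By Dixmier's theorem \cite{Di}, a polynomial vector field on $\g$ which annihilates the invariants has the form $y\mapsto[\varphi(y),y]$ with $\varphi$ polynomial. In other words, if $I_1,\dots,I_\ell$ are the basic invariants, the equivariant complex
\[
\CC[\g]\otimes\g\xrightarrow{\ \ad y\ }\CC[\g]\otimes\g\xrightarrow{\ (dI_i)\ }\CC[\g]^\ell
\]
is exact. Let $G$ be the adjoint group. The action map $G\times\mathcal S\to\g$ is smooth, so the pullback of the complex is exact. By equivariance, this pullback is isomorphic to the pullback, along the projection to $\mathcal S$, of the restriction of the complex to $\mathcal S$. So the restriction is exact, and $p=[\varphi(y),y]$ on $\mathcal S$. At $y=f$ we get $p\in[\g,f]\cap\g^e=0$, a contradiction.
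\end{proof}

The following proof uses the classical splitting of a singularly perturbed system along its leading eigenvalues; compare \cite{Wa,Ke}.

\begin{thm}\label{thmB}
Suppose that $m\geq1$ or $p\neq0$. Then some algebraic extension of $\WW$ has a hierarchy for the two brackets (\ref{br}). In particular, this holds for $\WW(\g,f)$ for every nonzero nilpotent $f$.
\end{thm}
\begin{proof}
Let $n=\dim\g$. By the cyclic vector lemma, there is $v\in\g\otimes\cK(t)$ such that $v,Dv,\dots,D^{n-1}v$ is a basis. Write $D^nv=\sum_{j=1}^na_jD^{n-j}v$, and let $\mu$ be the maximum of $0$ and the numbers $\deg_t(a_j)/j$. Choose $\tau=t^{-1/N}$ with $N\mu\in\ZZ$. In the basis $t^{-j\mu}D^jv$ we have
\[
t^{-\mu}D=t^{-\mu}\partial+C(\tau),
\]
where $C(\tau)$ is a companion matrix over $\cK[[\tau]]$. If $\mu>0$, then $C(0)$ is not nilpotent.

\emph{Step 1: $\mu>0$.} If $\mu=0$, then $D$ preserves a $\cK[[\tau]]$-lattice. So for $a\in\g$, the $t$-degrees of $D^ja\in\g\otimes\WW[t]$ are bounded in $j$. Setting all $u_i^{(k)}$ with $k\geq1$ to zero turns $D^ja$ into $(\ad q(t))^ja$. Hence the eigenvalues of $\ad q(t)$ are bounded as $t\to\infty$, and so are all invariants of $q(t)$. This contradicts Lemma \ref{dep}.

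\emph{Step 2: splitting.} A change of basis over $\cK$ makes $C(0)$ block diagonal, with one block for each eigenvalue $c$. Since $\mu>0$, a further change of basis $1+\tau^jR_j$ alters $C(\tau)$ by $\tau^j[C(0),R_j]$ up to higher order. So we can remove the off-diagonal blocks order by order. We obtain a $D$-stable decomposition $\g\otimes\cK((\tau))=\bigoplus_cM_c$.

Each $M_c$ has a lattice stable under $t^{-\mu}D$. Modulo $\tau$, the operator $t^{-\mu}D-c'$ is nilpotent on this lattice if $c'=c$ and bijective otherwise. Therefore, for all $c\in\cK$,
\[
M_c=\{\,y\mid(t^{-\mu}D-c)^jy\to0\ \text{ $\tau$-adically as }j\to\infty\,\},
\]
where $M_c=0$ if $c$ is not an eigenvalue. Since $D$ is a derivation of the Lie bracket, the binomial formula gives $[M_c,M_{c'}]\subset M_{c+c'}$.

\emph{Step 3: the resolvent.} Choose a $\QQ$-linear map $\chi:\cK\to\QQ$ which is nonzero on some eigenvalue. The operator acting by $\chi(c)$ on $M_c$ is a nonzero $\cK((\tau))$-linear derivation of $\g\otimes\cK((\tau))$. So it equals $\ad Y$ with $Y\neq0$.

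All coefficients in this construction lie in one algebraic extension $\cA$. Indeed, they arise by ring operations and $\partial$ from finitely many elements of $\cK$. These are the coefficients of finitely many rational functions of $t$, the inverses of the leading coefficients of their denominators, the entries of the change of basis over $\cK$ and its inverse, and the elements $c$ and $(c-c')^{-1}$.

Apply Lemma \ref{exact} to the block diagonal form, with $\Theta$ the diagonal matrix of the $\chi(c)$. Both conclusions remain true if we keep only the powers of $t$ in one class modulo $\ZZ$. Choosing a class in which $Y$ is nonzero and multiplying by a power of $\tau$, we get a nonzero exact resolvent over $\cA$. Proposition \ref{corr} (ii) completes the proof.
\end{proof}

\section{Homogeneous compatible $\lambda$-brackets on classical affine $\WW$-algebras}\label{sec5}

In this section $m=0$ and $\WW=\WW(\g,f)$. The structure $H$ does not involve $p$, so we put $p=0$ and $L=\partial+q$, with $q=f+\sum u_je_j$. Choose $e_j\in\g^e\cap\g_{\Delta_j-1}$. The conformal weight of $u_j$ is $\Delta_j$, and $\partial$ and $\lambda$ have weight $1$. Then $\{u_i\,{}_\lambda\,u_j\}_H$ has weight $\Delta_i+\Delta_j-1$.

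From now on, $K$ is any PVA structure on $\WW$ which is compatible with $H$ and \emph{homogeneous}. The latter means that, for some $w\in\frac12\ZZ$, each $\{u_i\,{}_\lambda\,u_j\}_K$ has weight $\Delta_i+\Delta_j-1-w$. For a polynomial Lenard sequence, the series $\xi=\sum_n\frac{\delta F_n}{\delta u}z^{-n}$ satisfies
\begin{equation}\label{cas}
(H-zK)(\partial)\,\xi=0.
\end{equation}

\begin{lem}\label{wpos}
If $w\leq0$, every polynomial Lenard sequence is trivial.
\end{lem}
\begin{proof}
The operator $H(\partial)$ is injective on $\WW^r$. Indeed, if a gradient $X$ gives the zero flow, then $[L,X-\nu]=0$ with $\nu\in\n\otimes\WW$. So $X=\nu$ by Lemma \ref{nopoly}, and $X$ is orthogonal to $\g^e$.

We may split the sequence into sequences in which $F_n$ has weight $c+nw$. Then all $\delta F_n/\delta u$ lie in one finite dimensional space. So (\ref{cas}) is a finite linear system over $\CC((z^{-1}))$, whose matrix has full column rank at $z=0$. Hence $\xi=0$.
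\end{proof}

We assume $w>0$ in what follows.

\subsection{The Lie algebra of the pencil}\label{sec51}
Let $M(\partial)=A(\partial)-zB(\partial)$ be the value of $H-zK$ at $u=0$. Let $Q$ be the $\CC[z,\lambda]$-module with generators $v=(v_1,\dots,v_r)$ and relations
\begin{equation}\label{rel}
A(\lambda)v=zB(\lambda)v.
\end{equation}
It is graded by $\deg v_j=\Delta_j-1$, $\deg\lambda=-1$ and $\deg z=-w$. We grade $\g[z]$ by $\deg(z^a\g_j)=j-aw$.

Let $\mathcal O=\CC[z][[x]]$ with $\partial=d/dx$, and put $\fa=\{\eta\in\mathcal O^r\mid M(\partial)\eta=0\}$. Then $\fa=\operatorname{Hom}_{\CC[z]}(Q,\CC[z])$, with $v_j(\eta)=\eta_j(0)$.

The space $\fa$ is a Lie algebra. To see this, consider the Lie algebra of local functionals $\int(\WW\otimes\mathcal O)$ with the bracket given by $H-zK$. It has no part of polynomial degree $0$, as $\partial\mathcal O=\mathcal O$. The flow of a functional with linear part $\int\eta\cdot u$ vanishes at $u=0$ exactly when $\eta\in\fa$. These functionals form a subalgebra, in which those with no linear part form an ideal. The quotient is $\fa$, and $d/dx$ is a derivation of it. At $z=0$, this is a version of the vacuum preserving algebra of Bowcock and Watts \cite{BW}.

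\begin{prop}\label{iso}
We have $\det A(\lambda)=c\lambda^{\dim\g}$ with $c\neq0$. There are a homogeneous element
\[
\Lambda(z)=f+\sum_{a\geq1}z^a\Lambda_a,\qquad\Lambda_a\in\g_{aw-1},
\]
and graded identifications $\fa=\g[z]$ and $Q=\g[z]$ with the following properties. The first respects Lie brackets, and $d/dx=-\ad\Lambda(z)$. In the second, $\lambda=\ad\Lambda(z)$ and $v_j\equiv e_j$ modulo $z$.
\end{prop}
\begin{proof}
First let $z=0$. Proposition \ref{flows} remains valid with coefficients in $\CC[[x]]$. It shows that $A(\partial)\eta=0$ if and only if $\eta_j=(X|e_j)$ for a solution $X\in\g[[x]]$ of $X'+[f,X]=0$. Such an $X$ is unique, since $\g=\sum_n(\ad f)^n\g^e$. Thus $\eta\mapsto X(0)$ identifies $\ker A(\partial)$ with $\g$, and $d/dx$ with $-\ad f$.

Take two functionals with linear parts in this kernel, and gradients $\tilde X=X+X^{[1]}+\cdots$ and $\tilde Y=Y+Y^{[1]}+\cdots$. Their bracket is $\int(\tilde Y|[L,\tilde X])$. Since $X$ and $Y$ commute with $\partial+f$, integration by parts shows that its linear part is $\int([X,Y]|q-f)$. So the identification respects Lie brackets.

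It follows that $\dim Q/zQ=\dim\g$. As $\det A$ is homogeneous, it has the stated form. If $zy=aM$ for row vectors $y$ and $a$, then $a|_{z=0}A=0$, so $z$ divides $a$. Hence $z$ is not a zero divisor on $Q$. By the graded Nakayama lemma, $Q$ is free of rank $\dim\g$ over $\CC[z]$.

Therefore $\fa$ is a free $\CC[z]$-module with $\fa/z\fa=\g$. Its bracket is graded because $H-zK$ is homogeneous. Since $H^2(\g,\g)=0$, this deformation of $\g$ can be trivialized order by order in $z$ by homogeneous maps. The process stops because the degrees in $\g$ are bounded. The derivation $d/dx$ of $\g[z]$ is inner, which defines $\Lambda(z)$. Finally, identify $Q$ with $\g[z]$ by the invariant form.
\end{proof}

From now on we write $\Lambda=\Lambda(1)\in\g$. By homogeneity, $\Lambda$ is nilpotent if and only if $\Lambda(z)$ is.

\begin{prop}\label{nonnil}
If $\Lambda$ is nilpotent, every polynomial Lenard sequence is trivial.
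\end{prop}
\begin{proof}
Suppose $\xi\neq0$ in (\ref{cas}). Its nonzero part of lowest polynomial degree is killed by $M(\partial)$. By Lemma \ref{inj}, this part is $\xi^{[0]}$. So $\xi^{[0]}$ is a nonzero element of $\fa\otimes_{\CC[z]}\CC((z^{-1}))=\g((z^{-1}))$, independent of $x$.

Since $d/dx$ is nilpotent on $\fa$, each $\eta\in\fa$ is a polynomial in $x$ and $z$. So the bracket of $\int\eta\cdot u$ with $\sum_nz^{-n}\int F_n$ is a well-defined Laurent series in $z^{-1}$. It vanishes by (\ref{cas}), and its linear part is $[\eta,\xi^{[0]}]$. Thus $\xi^{[0]}$ is central in $\g((z^{-1}))$, a contradiction.
\end{proof}

\subsection{Restrictions on $\Lambda$}\label{sec52}
Let $\fl\subset\g$ be the centralizer of the semisimple part $\Lambda_s$, and let $\m=[\Lambda_s,\g]=\fl^\perp$. Let $\pi$ be the projection onto $\m$ along $\fl$. We call $\g^{(c)}=\bigoplus_{j\in c+w\ZZ}\g_j$ the \emph{class} $c$ of $\g$.

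The automorphism $\sigma=\exp(\frac{\pi i}{w}\ad h)$ multiplies $\Lambda$ and $\Lambda_s$ by $e^{-2\pi i/w}$. So $\fl$ and $\m$ are sums of their classes, and $\ad\Lambda_s:\m^{(c)}\to\m^{(c-1)}$ is bijective.

The next proposition uses that the relations (\ref{rel}) are linear in $z$.

\begin{prop}\label{restr}
\begin{enumerate}[(i)]
\item $\dim\m^{(0)}\leq\dim\g_0$ and $\dim\m^{(1/2)}\leq\dim\g_{1/2}$.
\item $\m^{(-1/2)}\cap\g_{\geq0}=0$.
\item Suppose that $w=d+\frac12$ is an integer, so that $\Lambda=f+E$ with $E\in\g_{d-\frac12}$. Then the centralizer of $E$ in $\g_{1/2}$ is coisotropic for the form $\omega(a,b)=(f|[a,b])$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $Q'=Q[\lambda^{-1}]$, and let $P'\subset Q'$ be the $\CC[\lambda^{\pm1}]$-span of the $v_j$. The relation $v=zA^{-1}Bv$ gives $P'_c\subset zP'_{c+w}$ in each degree $c$. The spaces $P'_c$ are finite dimensional, and $\dim P'_c=\dim P'_{c+2w}$ because $2w\in\ZZ$ and $\lambda$ is invertible. So all these inclusions are equalities. Thus $zP'=P'$, and hence $P'=Q'$.

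We have $Q'/(z-1)Q'=\m$. Since $zQ'=Q'$, the space $Q'_c$ maps onto $\m^{(c)}$. Therefore $\m^{(c)}$ is spanned by the vectors
\[
\pi\big((\ad\Lambda)^{\Delta_j-1-c}\,v_j|_{z=1}\big),\qquad \Delta_j-c\in\ZZ.
\]
For $c=0$ or $\frac12$, there are $\dim\g_c$ such indices $j$, which proves (i). For these $c$ the exponents are nonnegative, and $v_j|_{z=1}\in\g_{\geq\Delta_j-1}$. Hence $\m^{(1/2)}\subset\pi(\g_{\geq1/2})$. An element of $\m^{(-1/2)}\cap\g_{\geq0}$ is orthogonal to $\pi(\g_{\geq1/2})$, so it is zero. This proves (ii).

For (iii), let $P\subset Q$ be the $\CC[\lambda]$-span of the $v_j$. If $a(\lambda)\cdot v\in zQ$, then $a$ is a combination of the rows of $A$. So (\ref{rel}) gives $P\cap zQ\subset zP$. By degrees, $Q_d=\g_d\subset P$, $Q_{1/2}=\g_{1/2}$, $Q_{-d}=\g_{-d}\oplus z\g_{1/2}$ and $P_{-1/2}\subset\lambda\g_{1/2}$.

Let $y\in\g_d$ and $y_-=(\ad f)^{2d}y$. Then $\lambda^{2d}y\in y_-+z\g_{1/2}$, and so
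\[
\lambda^{2d+1}y\in z[E,y_-]+z\lambda\g_{1/2}.
\]
This element lies in $P\cap zQ$, hence in $zP_{-1/2}$. Therefore $[E,y_-]=\lambda y'=[f,y']+z[E,y']$ for some $y'\in\g_{1/2}$. That is, $[f,y']=[E,y_-]$ and $[E,y']=0$. So the subspace $\{y'\in\g_{1/2}\mid[f,y']\in[E,\g_{-d}]\}$ lies in the centralizer of $E$. By invariance of the form, this subspace is the $\omega$-orthogonal complement of the centralizer.
\end{proof}

\subsection{The seven exceptional nilpotent elements}\label{sec53}
The following dimensions are read from the weighted Dynkin diagrams \cite{CM}, \cite[Table 1]{DJKV1}.
\[
\begin{array}{c|c|c|c|c|l}
\g&f&d&\dim\g_0&\dim\g_{1/2}&\dim\g_1,\ \dim\g_2,\ \dots\\\hline
G_2&\tilde A_1&3/2&4&2&1\\
F_4&\tilde A_2+A_1&5/2&8&8&5,3\\
E_8&4A_1&3/2&64&56&28\\
E_8&2A_2+2A_1&5/2&40&40&30,10\\
E_8&2A_3&7/2&32&28&22,16,6\\
E_8&A_4+A_3&9/2&24&24&21,15,9,3\\
E_8&A_7&15/2&16&14&13,12,9,8,5,4,1
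\end{array}
\]
Let $\g_{\rm ev}$ and $\g_{\rm odd}$ be the sums of the $\g_j$ with $j\in\ZZ$ and $j\notin\ZZ$ respectively. We use Kac's classification of automorphisms of finite order \cite[Chapter 8]{K}.

\begin{prop}\label{cases}
If $f$ is in (\ref{seven}), then $\Lambda$ is nilpotent.
\end{prop}
\begin{proof}
Suppose not, and let $N=\dim\m$. This is the number of roots which do not vanish on $\Lambda_s$.

\smallskip
\emph{Case 1: $w\geq d+\frac12$.} If $w\geq d+1$, then $\Lambda\in f+\g_d$. It is nilpotent by \cite[Theorem 1.1]{EKV}, since $d\notin\ZZ$. If $w=d+\frac12$, then $\Lambda=f+E$ has the property in Proposition \ref{restr} (iii). Such an element is called quasi-cyclic. By \cite[Theorem 2.7 (b)]{DJKV1}, all quasi-cyclic elements attached to the classes (\ref{seven}) are nilpotent.

\smallskip
\emph{Case 2: $w=b/2$ with $b$ odd and $b\leq2d$.} The $b$ classes of $\m$ have equal dimension, so Proposition \ref{restr} (i) gives
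\begin{equation}\label{Nb}
N/b\leq\dim\g_{1/2}.
\end{equation}
The eigenvalues of $\ad\Lambda_s$ are stable under multiplication by a primitive $b$-th root of unity. So their $\QQ$-span has dimension at least $\varphi(b)$, where $\varphi$ is Euler's function. Hence the roots vanishing on $\Lambda_s$ form a root system of rank at most $\operatorname{rank}\g-\varphi(b)$.

For $G_2$ and $b=1,3$, this gives $N\geq10,12$. For $F_4$ and $b=1,3,5$, it gives $N\geq30,40,48$. These bounds contradict (\ref{Nb}).

For $E_8$, the values $b=11,13$ are impossible. A simply laced root system of rank at most $7,6,4,2$ has at most $126,72,24,6$ roots. So
\[
N\geq114,\ 168,\ 216,\ 234,\ 234,\ 240\quad\text{for}\quad b=1,\ 3,\ 5,\ 7,\ 9,\ 15.
\]
By the table, (\ref{Nb}) fails unless $f=4A_1$, $b=3$ and $N=168$. In that case $[\fl,\fl]=E_6$.

In this remaining case $\sigma$ has order $3$, and $\g^{(0)}=\g_{-3/2}\oplus\g_0\oplus\g_{3/2}$ has dimension $80$. So $\g^{(0)}=\mathfrak{sl}(V)$ with $\dim V=9$, and $\g^{(1/2)}=\g_{-1}\oplus\g_{1/2}=\bigwedge^3V$. The bracket of two elements of $\bigwedge^3V$ is a multiple of their wedge product. The element $h$ has eigenspaces of dimensions $8$ and $1$ in $V$, and $\g_{1/2}=\bigwedge^3V_1$ for the $8$-dimensional one $V_1$.

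The center of $\fl$ is $2$-dimensional and contains $\Lambda_s\in\g^{(1/2)}$. By duality it also meets $\g^{(-1/2)}$, so it does not meet $\g^{(0)}$. Thus $\fl^{(0)}$ is the fixed subalgebra of $\sigma$ in $E_6$. It has dimension $80-56=24$, so it is $\mathfrak{sl}_3^{\oplus3}$. As it acts faithfully on $V$, we have $V=U_1\oplus U_2\oplus U_3$, with one $3$-dimensional module for each factor.

The invariant $\Lambda_s$ lies in $\bigoplus_i\bigwedge^3U_i$, and so $U_1\wedge U_2\wedge U_3\subset\fl$. Taking nonzero vectors in the spaces $U_i\cap V_1$, we get $0\neq y\in\fl\cap\g_{1/2}$.

On the other hand, $\m^{(-1/2)}\subset\g_{-1/2}\oplus\g_1$ has dimension $56$. By Proposition \ref{restr} (ii), it projects onto $\g_{-1/2}$. The element $y$ is orthogonal to $\m$ and to $\g_1$, hence to $\g_{-1/2}$. This is a contradiction.

\smallskip
In the remaining cases $w$ is an integer with $w\leq d-\frac12$, and $\Lambda\in\g_{\rm ev}$. Put $N'=\dim(\m\cap\g_{\rm odd})$. Proposition \ref{restr} (i) gives
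\begin{equation}\label{Nodd}
N'\leq w\dim\g_{1/2},\qquad N\leq w(\dim\g_0+\dim\g_{1/2}).
\end{equation}

\emph{Case 3: $\g=G_2$ or $F_4$.} The bounds $N\geq10$ and $N\geq30$ exclude $w=1$. So $\g=F_4$ and $w=2$. Here $\g_{\rm ev}=\mathfrak{sp}_6\oplus\mathfrak{sl}_2$ and $\g_{\rm odd}=\bigwedge^3_0\CC^6\otimes\CC^2$. By the table, $f=f'+f''$, where $f'\in\mathfrak{sp}_6$ has Jordan type $(3,3)$ and $0\neq f''\in\mathfrak{sl}_2$.

Let $R_n$ be the irreducible $\mathfrak{sl}_2$-module of dimension $n+1$. Under the two commuting $\mathfrak{sl}_2$-triples containing $f'$ and $f''$,
\[
\g_{\rm odd}=(R_0^{\oplus4}\oplus R_4^{\oplus2})\otimes R_1.
\]
The space $\g^e\cap\g_1$ is spanned by $e'$ and $e''$. Conjugation by $\exp\g_2$ preserves the classes and $\g_{\geq0}$, so we may assume that $\Lambda=f'+\alpha e'+f''+\beta e''$.

If $\beta\neq0$, then $\Lambda_s$ has at most four zero eigenvalues on $\g_{\rm odd}$. Then $N'\geq24$, contrary to (\ref{Nodd}). So $\beta=0$ and $\Lambda_s=f'+\alpha e'$ with $\alpha\neq0$. Its kernel in $R_4$ is a line lying in even degrees, so its image contains the vector of degree $1$. Tensoring with the highest vector of $R_1$ gives a nonzero element of $\m\cap\g_{3/2}$. This contradicts Proposition \ref{restr} (ii).

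\smallskip
\emph{Case 4: $\g=E_8$.} In all five rows $\dim\g_{\rm ev}=120$. So $\g_{\rm ev}=\mathfrak{so}(V)$ with $\dim V=16$, and $\g_{\rm odd}$ is a half-spin module $S$. Let $\pm a_1,\dots,\pm a_n$ be the nonzero eigenvalues of $\Lambda_s$ on $V$. They are stable under multiplication by $e^{2\pi i/w}$, so $w$ divides $2n$.

The eigenvalues on $S$ are the numbers $\frac12\sum\pm a_i$. For $n\leq7$, each choice of signs occurs $2^{7-n}$ times. For $n=8$, half of the choices occur once. The number of vanishing sums is even. It is at most $\binom{n}{\lfloor n/2\rfloor}$ by Erd\H os's lemma \cite{Er}, applied after a generic real projection. Hence
\begin{equation}\label{LO}
\begin{array}{c|cccccccc}
n&1&2&3&4&5&6&7&8\\\hline
N'\geq&128&64&96&80&88&88&94&58
\end{array}
\end{equation}
So (\ref{Nodd}) requires $w\dim\g_{1/2}\geq58$, which excludes $w=1$.

For $w=3,5,6$ we have $n\in\{3,5,6\}$ and $N'\geq88$, while $w\dim\g_{1/2}\leq84$. For $w=7$, the $a_i$ may be taken proportional to the seventh roots of unity. Only two sums vanish, so $N'=126>98$. There remain $2A_2+2A_1$ with $w=2$, and $A_4+A_3$ with $w=4$.

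The table and $\g_{\rm ev}=\bigwedge^2V$ show that $f$ has Jordan type $(3^5,1)$ and $(5^3,1)$ on $V$ in these two cases. So $V=\bigoplus_{|j|\leq k}V_j$, with $k=1$ and $k=2$ respectively. The graded character of $S$ is
\begin{equation}\label{char}
2^{\frac12\dim V_0-1}\prod_{j>0}(y^{j/2}+y^{-j/2})^{\dim V_j}.
\end{equation}
The image of $\Lambda_s$ in $V$ has dimension $2n/w$ in each class modulo $w$. Therefore
\[
\dim(V_k\cap\ker\Lambda_s)\geq\dim V_k-2n/w.
\]

Let $U\subset V_k\cap\ker\Lambda_s$ have dimension $a$, with $a<8-n$. Let $S^U\subset S$ be the common kernel of Clifford multiplication by the isotropic space $U$. It is graded and stable under $\Lambda_s$. Its character is obtained from (\ref{char}) by replacing $a$ factors $y^{k/2}+y^{-k/2}$ by $y^{k/2}$.

The space $S^U$ is a half-spin module for $U^\perp/U$. On $U^\perp/U$, the element $\Lambda_s$ has the same nonzero eigenvalues as on $V$, and it still has a kernel. So $\m\cap S^U$ has dimension $2^{-a}N'$, divided equally among $w$ classes. Proposition \ref{restr} (ii) now gives
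\begin{equation}\label{key}
\frac{N'}{2^aw}\leq\sum_{i\geq0}\dim S^U_{-\frac12-iw}.
\end{equation}

\emph{The class $2A_2+2A_1$, $w=2$.} Here $\dim V_1=5$ and $n\leq\dim V_0=6$. Since $N'\leq80$, (\ref{LO}) gives $n=2$ or $n=4$.

If $n=2$, take $a=3$. The character of $S^U$ is $4y^{3/2}(y^{1/2}+y^{-1/2})^2$. It has no negative degrees, so (\ref{key}) fails. If $n=4$, take $a=1$. The character is $4y^{1/2}(y^{1/2}+y^{-1/2})^4$. The right side of (\ref{key}) is $16$, while the left side is at least $20$.

\emph{The class $A_4+A_3$, $w=4$.} Here $\dim V_0=4$ and $\dim V_1=\dim V_2=3$. The number $n$ is even, and $n/2\leq\dim V_1=3$. The sums $\sum\pm a_i$ take the form $\sum_{i=1}^{n/2}\varepsilon_ic_i$, with fixed $c_i\neq0$ and $\varepsilon_i^4=1$.

For $n=2$ no sum vanishes, and for $n=4$ at most a quarter of them do. For $n=6$ at most an eighth vanish: once $\varepsilon_1$ is fixed, $\varepsilon_2c_2$ must lie on two circles with different centers. Since $N'\leq96$ by (\ref{Nodd}), we get $n=4$ and $N'=96$.

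Take $a=1$. The character of $S^U$ is $2y(y+y^{-1})^2(y^{1/2}+y^{-1/2})^3$. The right side of (\ref{key}) is $10$, while the left side is $12$. This last contradiction proves the proposition.
\end{proof}

We arrive at the main theorem of this section.

\begin{thm}\label{thmC}
Let $f$ be a nonzero nilpotent element of a simple Lie algebra $\g$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\WW(\g,f)$ has a polynomial hierarchy for some homogeneous $K$ compatible with $H$.
\item $\WW(\g,f)$ has a nontrivial polynomial Lenard sequence for some such $K$.
\item $f$ does not belong to one of the seven classes (\ref{seven}).
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (i) implies (ii). Lemma \ref{wpos} and Propositions \ref{nonnil} and \ref{cases} show that (ii) implies (iii).

That (iii) implies (i) is the main result of \cite{DJKV1}. There a polynomial Lenard sequence spanning an infinite dimensional space is constructed for a bracket $K$ defined by an element of $\g_d$ or $\g_{d-\frac12}$. This $K$ is homogeneous, with $w=d+1$ or $w=d+\frac12$. The flows span an infinite dimensional space because $H(\partial)$ is injective.
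\end{proof}

\begin{rem}
Theorem \ref{thmC} concerns Lenard sequences, not arbitrary families in involution. Such families exist in every $\WW(\g,f)$, for instance the KdV integrals of a Virasoro element. The theorem does not cover inhomogeneous $K$, or sequences which omit the first equation of Definition \ref{deflen}. The only computer-assisted result used to prove that (ii) implies (iii), beyond standard tables, is \cite[Theorem 2.7 (b)]{DJKV1} in Case 1.
\end{rem}

\end{document}
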